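\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BBn}{\mathbb{B}^n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHn}{\mathcal{H}^{n-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bfseries Best approximation of arbitrary convex bodies\\ by polytopes in surface area deviation}
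\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact asymptotic formula is proved for the least surface area deviation between a convex body in $\RR^n$ and an arbitrarily positioned polytope with $N$ vertices. No smoothness is assumed. The limit is comparable to $\sqrt n$ times an explicit expression in the mean and Gaussian curvatures, with constants whose ratio tends to $2$ as $n\to\infty$. This improves a bound of Grote, Th\"ale and Werner by a factor of order at least $\sqrt n$, and gives the optimal dependence on the body. The asymptotic formula is established for all intrinsic volumes, and also for inscribed polytopes.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

How well a convex body can be approximated by polytopes with many vertices is a classical question of convex geometry. For the volume the answer is an asymptotic formula in terms of the affine surface area. It is due to Gruber \cite{Gruber} for inscribed polytopes and to Ludwig \cite{Ludwig} for polytopes in arbitrary position. Both require a $C^2$ boundary with positive curvature, and B\"or\"oczky \cite{Boroczky} removed the positivity assumption. The mean width is treated in \cite{GlasauerGruber,Ludwig}. For random polytopes the smoothness assumption can be dropped altogether \cite{Schuett}. The dimensional constant in Ludwig's formula was bounded from above in \cite{LSW}, and Gorodzha, Hoehner and Kur \cite{GHK} recently proved that its order is $n^{-1/2}$.

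Less is known about the surface area. B\"or\"oczky and Csik\'os \cite{BC} found an asymptotic formula for polytopes with a given number of facets that are circumscribed about a smooth body. For arbitrarily positioned polytopes with a given number of vertices, upper bounds were obtained in \cite{HSW} for the ball, and by Grote, Th\"ale and Werner \cite{GTW} for bodies of class $C^2_+$. Besau, Hoehner and Kur \cite{BHK} studied all intrinsic volumes of the ball. They record that, apart from the volume and the mean width, the existence of the limit is open even for polytopes inscribed in the ball. In this paper we prove the asymptotic formula for every convex body and determine the order of the limit for the surface area.

\subsection{Results}

Let $K\subset\RR^n$, $n\ge2$, be a convex body, that is, a compact convex set with interior points. By Alexandrov's theorem $\partial K$ is twice differentiable at $\cHn$-almost every point $x$. There we write $\nu(x)$ for the outer unit normal, $A_x$ for the second fundamental form, $\kappa(x)=\det A_x$ for the Gaussian curvature and $H(x)=\operatorname{tr}A_x/(n-1)$ for the mean curvature. Let $\partial_+K$ be the set of those points with $\kappa(x)>0$. The surface area deviation of $K$ and a polytope $P$ is
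\[
\Delta_s(K,P):=\cHn(\partial(K\cup P))-\cHn(\partial(K\cap P)).
\]
We denote by $\cP_N$ the set of $n$-dimensional polytopes with at most $N$ vertices, and put
\[
c_0:=\frac1{2\pi e}\sqrt{\frac2\pi}.
\]

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a continuous function $\sigma$ on the positive definite $(n-1)\times(n-1)$ matrices, depending only on their eigenvalues, such that for every convex body $K\subset\RR^n$,
\[
\cL(K):=\lim_{N\to\infty}N^{\frac2{n-1}}\inf_{P\in\cP_N}\Delta_s(K,P)
=\Big(\int_{\partial_+K}\sigma(A_x)^{\frac{n-1}{n+1}}\kappa(x)^{\frac1{n+1}}\,\cHn(\dint x)\Big)^{\frac{n+1}{n-1}}.
\]
Moreover, there are numbers $\alpha_n^\pm\in(0,\infty)$, depending only on $n$, with $\alpha_n^-\to c_0$ and $\alpha_n^+\to2c_0$ as $n\to\infty$, such that
\[
\alpha_n^-\sqrt n\,\mathcal A(K)\le\cL(K)\le\alpha_n^+\sqrt n\,\mathcal A(K),\qquad
\mathcal A(K):=\Big(\int_{\partial K}H^{\frac{n-1}{n+1}}\kappa^{\frac1{n+1}}\,\dint\cHn\Big)^{\frac{n+1}{n-1}}.
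\]
\end{thm}

To compare this with earlier work, place the centroid of $K$ at the origin and let
\[
\as_n(K):=\int_{\partial K}\kappa(x)^{\frac12}\,\langle x,\nu(x)\rangle^{-\frac{n-1}2}\,\cHn(\dint x).
\]
Theorem 1 of \cite{GTW} provides, for $K$ of class $C^2_+$ and large $N$, a polytope with $N$ vertices and
\begin{equation}\label{eq:GTW}
\Delta_s(K,P)\le a\,n\,N^{-\frac2{n-1}}\as_n(K)^{\frac2{n-1}}\,\cHn(\partial K).
\end{equation}
Here and below $a$ denotes an absolute constant. The next result identifies the infimum of the admissible constants in this inequality as $\sigma(I)$, where $I$ is the identity matrix. We write $\BBn$ for the unit ball.

\begin{cor}\label{cor:sharp}
For every convex body $K$ with centroid at the origin,
\[
\cL(K)\le\sigma(I)\,\as_n(K)^{\frac2{n-1}}\,\cHn(\partial K),
\]
with equality for balls, and $\alpha_n^-\sqrt n\le\sigma(I)\le\alpha_n^+\sqrt n$. In particular, \eqref{eq:GTW} holds for large $N$ with $\sqrt n$ in place of $n$ whenever $\as_n(K)>0$. The ratio $\cL(K)/\cHn(\partial K)$ is maximal precisely for balls, and its maximum lies between $(1-o(1))\sqrt{2/(\pi n)}$ and $(2+o(1))\sqrt{2/(\pi n)}$.
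\end{cor}

The proof applies to all intrinsic volumes $V_j$ at once. For $k\in\{0,\dots,n-1\}$ let $\Phi_k$ be the multiple of $V_{n-k}$ with $\Phi_k(\BBn)=\cHn(\partial\BBn)/(n-k)$, and put
\[
D_k(K,P):=\Phi_k(K)+\Phi_k(P)-2\Phi_k(K\cap P).
\]
Thus $D_0$ is the volume of the symmetric difference, and $\Delta_s=(n-1)D_1$ if the interiors of $K$ and $P$ meet. Let $H_k(A)$ be the $k$th elementary symmetric function of the eigenvalues of $A$, normalized by $H_k(I)=1$. The function $\sigma_k$ below is defined by the variational problem \eqref{eq:sigma}.

\begin{thm}\label{thm:general}
Let $n\ge2$ and $0\le k\le n-1$.
\begin{itemize}
\item[(i)] For every convex body $K\subset\RR^n$,
\[
\lim_{N\to\infty}N^{\frac2{n-1}}\inf_{P\in\cP_N}D_k(K,P)
=\Big(\int_{\partial_+K}\sigma_k(A_x)^{\frac{n-1}{n+1}}\kappa(x)^{\frac1{n+1}}\,\cHn(\dint x)\Big)^{\frac{n+1}{n-1}}.
\]
The same holds under the restriction $P\subset K$, with a function $\sigma_k^{\rm in}$ in place of $\sigma_k$.
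\item[(ii)] We have $\sigma_k(A)\le\sigma_k(I)H_k(A)$ and, as $n\to\infty$, uniformly in $k$,
\[
\sigma_k(I)\le(1+o(1))\Big(\frac{2c_0}{\sqrt n}+\frac1{2\pi e}\log\frac n{n-k}\Big).
\]
\item[(iii)] In each dimension $\sigma_k/H_k$ is bounded away from zero. As $n\to\infty$, uniformly in $A$ and in $k\le\sqrt n$,
\[
\sigma_k(A)\ge(c_0-o(1))\,n^{-1/2}H_k(A).
\]
\end{itemize}
\end{thm}

Part (i) settles the question from \cite{BHK} for a given number of vertices. For $k=0$ it extends the formulas of Gruber and Ludwig to all convex bodies. By part (ii), with $j=n-k$, every convex body satisfies
\begin{equation}\label{eq:relative}
\lim_{N\to\infty}N^{\frac2{n-1}}\inf_{P\in\cP_N}\frac{D_k(K,P)}{\Phi_k(K)}\le a\,\frac jn\Big(\frac1{\sqrt n}+\log\frac nj\Big).
\end{equation}
The bound obtained for the ball in \cite[Theorem 1]{BHK} is $a\min\{1,(j\log n)/n\}$.

For $k=0$ the estimates in (ii) and (iii), including both constants, are due to Gorodzha, Hoehner and Kur \cite{GHK}. So is the insight that both bounds are governed by fluctuations inside a single simplex, on which Section \ref{sec:estimates} relies. The surface area deviation is also among the topics of \cite{GHK}, and we claim no novelty for the order $\sqrt n$ when $K$ is a ball.

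\begin{remark}
We do not close the gap between $c_0$ and $2c_0$; the same gap appears for the volume in \cite{GHK}. We also do not determine the order of $\sigma_k$ when $k$ is much larger than $\sqrt n$, and we give no rate of convergence.
\end{remark}

Section \ref{sec:aux} expresses $D_k$ locally by means of Crofton's formula, introduces a periodic model problem, and treats the degenerate part of $\partial K$. Section \ref{sec:formula} contains the proof of the asymptotic formula. In Section \ref{sec:estimates} we estimate $\sigma_k$ and complete the proofs.

\section{Auxiliary results}\label{sec:aux}

Throughout, $d:=n-1$ and $q(y):=|y|^2/2$. Constants depending only on $d$ are denoted by $a_d$. We write $|C|$ for the volume of a set, $B(y,r)$ for a closed ball and $h_K$ for the support function. The letter $F$ stands for a $k$-dimensional subspace of $\RR^d$, $\pi_F$ for the orthogonal projection onto it, and $\dint F$ for the Haar probability measure. Finally, $\det(A|F)$ is the determinant of the quadratic form $A$ restricted to $F$, so that $\int\det(A|F)\,\dint F=H_k(A)$.

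\subsection{Tools from convex and integral geometry}

We refer to \cite{Schneider,SW} for background. At almost every point of $\partial K$ the normal map is differentiable, with derivative $A_x$. The absolutely continuous part of the curvature measure $C_{n-1-k}(K,\cdot)$ has density $H_k(A_x)$, see \cite{Hug}. Since the curvature measure and the area measure $S_{n-1-k}(K,\cdot)$ are the two marginals of a support measure, for $0\in K$ we have
\begin{equation}\label{eq:Minkowski}
\int_{\partial K}\langle x,\nu(x)\rangle H_k(A_x)\,\cHn(\dint x)\le\int h_K\,\dint S_{n-1-k}(K,\cdot)=(n-k)\Phi_k(K).
\end{equation}
In particular, all the functions $H_k(A_x)$ are integrable. We shall often use that a point of $\partial_+K$ has a unique supporting hyperplane, which meets $K$ in that point only.

By Crofton's formula, $\Phi_k(M)$ is the measure of the set of $k$-flats meeting $M$, for a motion invariant measure $\mu$. Hence
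\begin{equation}\label{eq:Crofton}
D_k(K,P)=\int\big(\mathbf 1_{\Gamma\cap K\ne\emptyset}+\mathbf 1_{\Gamma\cap P\ne\emptyset}-2\cdot\mathbf 1_{\Gamma\cap K\cap P\ne\emptyset}\big)\,\mu(\dint\Gamma),
\end{equation}
and the integrand takes values in $\{0,1,2\}$. If $D_k(K,P)\to0$, then $P\to K$ in the Hausdorff metric. Indeed, strict monotonicity of $\Phi_k$ and Blaschke's selection theorem first give $K\cap P\to K$. Then $P$ contains a fixed ball and $\Phi_k(P)\to\Phi_k(K)$, so $P$ stays bounded and the same argument applies to $P$.

Choose orthonormal coordinates $\RR^n=\RR^d\times\RR$. The \emph{lower hull} of a set $S$ is the convex function $x\mapsto\min\{z:(x,z)\in\operatorname{conv}S\}$, where $\min\emptyset=\infty$. Let $f$ and $g$ be the lower hulls of $K$ and $P$. For $A$ positive definite and $0<\delta<1$, an \emph{$(A,\delta)$-piece} is a choice of coordinates together with a compact set $C$ of positive measure in the interior of $\{f<\infty\}$ such that on $C$
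\[
|\nabla f|\le\delta,\qquad(1-\delta)A\le\nabla^2f\le(1+\delta)A,
\]
and the remainder in the second-order Taylor expansion of $f$ is $o(|t|^2)$ uniformly on $C$. The graph of $f$ over $C$ is denoted by $\hat C$; it is a subset of $\partial_+K$.

\begin{lem}\label{lem:cover}
Let $A\mapsto\delta(A)\in(0,1)$ be any function. Up to a set of arbitrarily small measure, $\partial_+K$ is the disjoint union of the graphs of finitely many $(A_i,\delta(A_i))$-pieces.
\end{lem}
\begin{proof}
For $x\in\partial_+K$ take coordinates in which $\nu(x)$ points downwards, and put $A=A_x$. The strict forms of the displayed inequalities are an open condition on the pair formed by the normal and the second fundamental form, and $x$ satisfies it. By Lindel\"of's theorem, countably many of these conditions suffice to cover $\partial_+K$. Make the resulting measurable sets disjoint, and apply Egorov's theorem and inner regularity.
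\end{proof}

For convex functions $f,g$ and a point $x$ at which $f$ is differentiable, put
\begin{align*}
T_F(f,g)(x)&:=\sup_{t\in F}\big[f(x)+\langle\nabla f(x),t\rangle-g(x+t)\big],\\
E_F(f,g)&:=T_F(f,g)-2T_F(f,f\vee g),
\end{align*}
where $f\vee g=\max\{f,g\}$. Adding the same affine function to $f$ and $g$ changes neither quantity. From $\min\{0,f-g\}\le T_F(f,f\vee g)\le\min\{0,T_F(f,g)\}$ and $T_F(f,g)\ge f-g$ we obtain
\begin{equation}\label{eq:Ebounds}
\begin{gathered}
E_F(f,g)\ge\max\big\{|T_F(f,g)|,\ f-g,\ -T_F(f,f\vee g)\big\},\\
E_F(f,g)\le|f-g|+T_F(f,g)-(f-g).
\end{gathered}
\end{equation}

Almost every $k$-flat has the form $\{(z+t,\,b+\langle s,t\rangle):t\in F\}$ with $z\in F^\perp$, $s\in F$ and $b\in\RR$. In these coordinates the invariant measure is
\[
\mu=\varphi(|s|)\,\dint b\,\dint s\,\dint z\,\dint F
\]
with a positive continuous function $\varphi$. For a piece $C$ let $\cT(C,\theta)$ be the set of flats obtained by lowering a $k$-flat tangent to $K$ at a point of $\hat C$ by an amount in $[-\theta,\theta]$. By compactness, pieces with disjoint graphs have disjoint sets $\cT(C,\theta)$ if $\theta$ is small.

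\begin{prop}\label{prop:local}
Let $C$ be a piece and let $\theta>0$ be small. If $P$ is close enough to $K$, the contribution of $\cT(C,\theta)$ to \eqref{eq:Crofton} is
\[
D_k^C(P):=\int_C\int\varphi(|\pi_F\nabla f(x)|)\,\det(\nabla^2f(x)|F)\,E_F(f,g)(x)\,\dint F\,\dint x.
\]
Moreover, $\varphi(0)=1$.
\end{prop}
\begin{proof}
The flat tangent at $x\in C$ over the direction $F$ has $z=\pi_{F^\perp}x$ and $s=\pi_F\nabla f(x)$. For fixed $F$ and $z$ the map $x\mapsto s$ is injective and Lipschitz on $C\cap(z+F)$, with Jacobian $\det(\nabla^2f|F)$. By the area formula, $\mu$ has density $\varphi\det(\nabla^2f|F)$ with respect to $x$, $F$ and the amount of lowering. For $K=\BBn$, comparison with $\frac{\dint}{\dint r}\Phi_k(r\BBn)|_{r=1}=\cHn(\partial\BBn)$ gives $\varphi(0)=1$.

Let $M$ be a convex body close to $K$, with lower hull $g_M$. The lowered flat meets $M$ exactly when the amount of lowering lies in $[-\theta,T_F(f,g_M)(x)]$. Apply this to $K$, $P$ and $K\cap P$, noting that $T_F(f,f)=0$. The lower hull of $K\cap P$ equals $f\vee g$ on a fixed neighbourhood of $C$. The suprema are attained in this neighbourhood, because $f$ grows quadratically away from its tangent planes over $C$. The formula follows.
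\end{proof}

\subsection{A periodic model problem}

A \emph{configuration} $X$ is a locally finite set of \emph{sites} $v\in\RR^d$, each with a \emph{weight} $w\in\RR$. It is \emph{$r$-bounded} if all weights are at most $r^2$ and every point of $\RR^d$ is within distance $r$ of a site of weight at least $-r^2$. Let $g_X$ be the lower hull of the points $(v,q(v)-w)$ with $(v,w)\in X$. A non-empty configuration that is periodic with respect to a lattice is $r$-bounded for large $r$. We write $\rho(X)$ for its number of sites per unit volume, and $\mean$ for the average over a period.

The image of the measure $\det(A|F)\,\dint F$ under $F\mapsto A^{1/2}F$ has a density $J_A(F)$, which is positive and continuous in $(A,F)$ and has integral $H_k(A)$. Put
\[
\cE_A(f,g):=\int J_A(F)E_F(f,g)\,\dint F,\qquad\cE_A(X):=\cE_A(q,g_X),
\]
and define
\begin{equation}\label{eq:sigma}
\sigma_k(A):=\inf_{X\text{ periodic}}\rho(X)^{2/d}\mean\cE_A(X).
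\end{equation}
For $\sigma_k^{\rm in}$ only non-positive weights are allowed. Both functions depend only on the eigenvalues of $A$, and they are continuous because $E_F\ge0$. Averaging over all rotated copies of $X$ shows that
\begin{equation}\label{eq:rotation}
\sigma_k(A)\le\sigma_k(I)H_k(A).
\end{equation}
The scaling $(v,w)\mapsto(sv,s^2w)$ multiplies $\rho$ by $s^{-d}$ and the mean of $\cE_A$ by $s^2$. With $c_*:=\min_{s>0}(s^2+s^{-d})$ it follows that
\begin{equation}\label{eq:psi}
\psi(A):=\inf_{X\text{ periodic}}\big[\mean\cE_A(X)+\sqrt{\det A}\,\rho(X)\big]=c_*\,\sigma_k(A)^{\frac d{d+2}}(\det A)^{\frac1{d+2}}.
\end{equation}

We call a convex function $f$ \emph{$(r,\tau)$-parabolic at $y$} if it is differentiable at $y$ and
\[
|f(y+t)-f(y)-\langle\nabla f(y),t\rangle-q(t)|\le\tau\qquad\text{for }|t|\le100r.
\]
The next lemma allows us to move a configuration from one such function to another.

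\begin{lem}\label{lem:locality}
Let $0\le\tau\le r^2$, let $f$ be $(r,\tau)$-parabolic at $y$, and let $g$ be the lower hull of a set $S$.
\begin{itemize}
\item[(i)] If $X$ is $r$-bounded and $(v,f(v)-w)\in S$ for all $(v,w)\in X$ with $|v-y|\le40r$, then $g\le f+8r^2$ on $B(y,30r)$. In particular, $|q-g_X|\le8r^2$.
\item[(ii)] If $|f-g|\le8r^2$ on $B(y,30r)$, then $E_F(f,g)(y)\le27r^2$ for all $F$, and $S$ has a point over $B(y,12r)$.
\item[(iii)] Let $(f,g,S)$ and $(f',g',S')$ both be as in (ii). Suppose that for $v\in B(y,30r)$ we have $(v,f(v)-w)\in S$ if and only if $(v,f'(v)-w)\in S'$. Then $|E_F(f,g)(y)-E_F(f',g')(y)|\le6\tau$ for all $F$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $y=0$ and that $f$ and $f'$ vanish there together with their gradients.

(i) Let $|x|\le30r$. For each unit vector $e$ there is a site of weight at least $-r^2$ within distance $r$ of $x+2re$. By separation, $x$ is a convex combination of such sites in $B(x,3r)$. Hence $g(x)\le q(x)+\frac92r^2+\tau+r^2\le f(x)+8r^2$.

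(ii) On $B(0,30r)$ we have $|g-q|\le9r^2$. By convexity, the suprema defining $T_F(f,g)(0)$ and $T_F(f,f\vee g)(0)$ are attained in $B(0,15r)$, and their moduli are at most $9r^2$. If $g$ is affine on a segment $[x,x']\subset B(0,30r)$, evaluation at the midpoint gives $|x-x'|^2/8\le18r^2$, that is, $|x-x'|\le12r$. Now let $|x|\le15r$ and write $(x,g(x))$ as a convex combination of points of $S$ with positive coefficients. Then $g$ is affine on the segment from $x$ to the projection of each of these points. So they all lie over $B(x,12r)$.

(iii) Using the same combination for $g'$ gives $g'\le g+2\tau$ on $B(0,15r)$, and symmetrically $g\le g'+2\tau$. Thus each of the two suprema changes by at most $2\tau$.
\end{proof}

\begin{lem}\label{lem:period}
If $X$ is $r$-bounded and $Q$ is a half-open cube of side length $L\ge r$, then
\[
\int_Q\cE_A(X)+\sqrt{\det A}\,\#\{\text{sites of $X$ in }Q\}\ge\psi(A)L^d-c(A,r)L^{d-1}.
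\]
Consequently, every stationary random $r$-bounded configuration of intensity $\rho$ satisfies $\sigma_k(A)\le\rho^{2/d}\,\EE[\cE_A(X)(0)]$.
\end{lem}
\begin{proof}
Keep the sites in $Q$, add $O(L^{d-1})$ sites of weight $-r^2$ forming an $r$-net of the layer of width $r$ along $\partial Q$, and extend periodically. The result is $r$-bounded. By Lemma \ref{lem:locality} with $\tau=0$, the function $\cE_A$ is unchanged at points of $Q$ farther than $40r$ from $\partial Q$, and it is at most $27r^2H_k(A)$ everywhere. Now use \eqref{eq:psi}. For the second claim take expectations, let $L\to\infty$ and optimize over all scalings of $X$.
\end{proof}

A nearly optimal polytope need not be uniformly close to $K$ at the natural scale. The following lemma shows that it is close at most places. Call $y$ \emph{$r$-good} for $(f,g)$ if $|f-g|\le r^2$ on $B(y,30r)$.

\begin{lem}\label{lem:good}
There is $\gamma=\gamma(d)\in(0,1)$ with the following property. Let $f,g$ be convex and let $Z\subset\RR^d$ be measurable. Suppose that at each point outside $Z$ the function $f$ is $(r,\gamma r^2)$-parabolic and $E_F(f,g)\le\gamma r^2$ for some $F$. Then for each measurable set $S$,
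\[
|\{y\in S:\ y\text{ is not $r$-good}\}|\le a_d\,|Z\cap(S+B(0,41r))|.
\]
\end{lem}
\begin{proof}
Let $r=1$. We claim that $y$ is good if every point of $B(y,40)$ is within distance $\gamma$ of the complement of $Z$. Otherwise there are counterexamples with $y=0$ and $\gamma\to0$. After subtracting affine functions, $f\to q$ uniformly on $B(0,50)$.

Let $x\in B(0,41)\setminus Z$. By \eqref{eq:Ebounds} we have $g(x)\ge f(x)-\gamma$, and there is $t$ with
\[
(f\vee g)(x+t)\le f(x)+\langle\nabla f(x),t\rangle+2\gamma.
\]
This forces $q(t)\le3\gamma$ and $g(x+t)\le f(x+t)+2\gamma$. So each of the inequalities $g\le q+o(1)$ and $g\ge q-o(1)$ holds on an asymptotically dense subset of $B(0,40)$. Since $g$ is convex, it is uniformly bounded and equi-Lipschitz on $B(0,35)$, and therefore $g\to q$ uniformly on $B(0,30)$. This contradiction proves the claim.

Thus $|Z\cap B(y,41)|\ge|B(0,\gamma)|$ whenever $y$ is not good. Integrate over $y\in S$ and apply Fubini's theorem.
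\end{proof}

\subsection{The degenerate part of the boundary}

We now show that the part of $\partial K$ outside $\partial_+K$ costs asymptotically nothing. The proof refines the nets on a parallel body used by Dudley \cite{Dudley} and by Bronshtein and Ivanov \cite{BI}.

\begin{lem}\label{lem:degenerate}
There is a finite measure $\omega$ on $\partial K$, concentrated on $\partial_+K$ and absolutely continuous with respect to $\cHn$, with the following property. Let $W\subset\partial K$ be compact, and let $W_\eps'$ be the set of points of $\partial K$ at distance at least $\sqrt\eps$ from $W$. Then there are sets $Y_\eps\subset W_\eps'$ with
\[
\limsup_{\eps\to0}\eps^{d/2}\#Y_\eps\le a_d\,\omega(\partial K\setminus W)
\]
such that $\max_{x\in Y_\eps}\langle x,u\rangle\ge h_K(u)-\eps$ for every outer unit normal $u$ at a point of $W_\eps'$.
\end{lem}
\begin{proof}
Each point $z$ of the $C^1$ hypersurface $\Sigma:=\partial(K+\BBn)$ is the sum of a point $x(z)\in\partial K$ and an outer unit normal $u(z)$ at $x(z)$. Both maps are $1$-Lipschitz, and
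\[
0\le h_K(u(z))-\langle x(z'),u(z)\rangle\le R(z,z'):=\langle x(z)-x(z'),u(z)-u(z')\rangle\le|z-z'|^2.
\]
It suffices to cover $x^{-1}(W'_\eps)$ by few sets on which $R\le\eps$, and to choose one point of $x^{-1}(W'_\eps)$ from each.

At almost every $z$ both maps are differentiable. The quadratic form $Q_z(\xi):=\langle Dx(z)\xi,Du(z)\xi\rangle$ on the tangent space then satisfies $0\le Q_z(\xi)\le|\xi|^2$. Let $\Sigma_+$ be the set where it is positive definite and $\Sigma_0$ the set where it is degenerate. Let $\omega$ be the image under $x$ of $\cH^d$ restricted to $\Sigma_+$. On $\Sigma_+$ both $Dx$ and $Du$ are injective. The first fact and the area formula show that $\omega$ is absolutely continuous. The second and the relation $Du=A_xDx$ show that $\omega$ is concentrated on $\partial_+K$.

By Egorov's theorem there is a compact set $S\subset\Sigma_0$, with $\cH^d(\Sigma_0\setminus S)$ as small as we like, on which the differentiability is uniform. Fix $L\ge1$. The $\sqrt\eps$-neighbourhood of $S$ is covered by at most $c(K)(L\sqrt\eps)^{-d}$ balls $B(z_0,2L\sqrt\eps)$ with $z_0\in S$. In such a ball
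\[
R(z,z')=Q_{z_0}(\pi(z-z'))+o(\eps),
\]
where $\pi$ is the projection onto the tangent space at $z_0$. The form $Q_{z_0}$ is constant along a null direction. So $\Sigma\cap B(z_0,2L\sqrt\eps)$ splits into at most $a_dL^{d-1}$ tubes on which $R\le\eps$. Altogether this uses at most $a_dc(K)L^{-1}\eps^{-d/2}$ sets.

Among the remaining points of $x^{-1}(W_\eps')$ choose a maximal $\frac12\sqrt\eps$-separated set. The balls of radius $\frac12\sqrt\eps$ around its points cover these remaining points. The balls of radius $\frac15\sqrt\eps$ are disjoint and miss $S\cup x^{-1}(W)$, and each contains a part of $\Sigma$ of measure at least $\eps^{d/2}/a_d$. Their number is therefore at most $a_d\eps^{-d/2}[\omega(\partial K\setminus W)+\cH^d(\Sigma_0\setminus S)]$. Let $L\to\infty$ and $\cH^d(\Sigma_0\setminus S)\to0$.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:formula}

\subsection{Preliminaries}

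Let $f_0(P)$ be the number of vertices of $P$. We shall prove that
\begin{equation}\label{eq:Lagrange}
\Lambda(\eps):=\inf_P\big[\eps^{-1}D_k(K,P)+\eps^{d/2}f_0(P)\big]\longrightarrow\int_{\partial_+K}\psi(A_x)\,\cHn(\dint x)\qquad(\eps\to0).
\end{equation}
The integral is finite by \eqref{eq:rotation}, \eqref{eq:Minkowski} and H\"older's inequality.

For an $(A,\delta)$-piece $C$ we substitute $x=\sqrt\eps A^{-1/2}y$ and divide heights by $\eps$. This turns $C,f,g$ into $\tilde C,\tilde f,\tilde g$, and $E_F(f,g)(x)=\eps E_{A^{1/2}F}(\tilde f,\tilde g)(y)$. By Proposition \ref{prop:local}, for $P$ close to $K$ and any $N\ge0$,
\begin{equation}\label{eq:rescale}
\eps^{-1}D_k^C(P)+\eps^{d/2}N=\vartheta\,\frac{|C|}{|\tilde C|}\Big(\int_{\tilde C}\cE_A(\tilde f,\tilde g)+\sqrt{\det A}\,N\Big),
\end{equation}
where $\vartheta\to1$ as $\delta\to0$, uniformly in the other data. For fixed $r$ and small $\eps$, the function $\tilde f$ is $(r,\tau)$-parabolic at every point of $\tilde C$, with
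\[
\tau:=10^4\delta r^2.
\]
Since $C$ is compact, for every fixed $R$ we have
\begin{equation}\label{eq:nbhd}
|(\tilde C+B(0,R))\setminus\tilde C|=o(|\tilde C|)\qquad(\eps\to0).
\end{equation}
Fix $\eta\in(0,1)$. By continuity of $\psi$ we may always take $\delta$ so small, in terms of $A$ and $\eta$, that
\begin{equation}\label{eq:freeze}
\Big|\psi(A)|C|-\int_{\hat C}\psi(A_x)\,\cHn(\dint x)\Big|\le\eta|C|.
\end{equation}

\subsection{The lower bound}

\begin{lem}\label{lem:lower}
For every $A$ there is $\delta>0$ with the following property. Let $C$ be an $(A,\delta)$-piece, let $\Omega\subset\RR^n$ be a neighbourhood of $\hat C$, and let $P_\eps\to K$ be polytopes with $N_\eps$ vertices in $\Omega$. Then
\[
\liminf_{\eps\to0}\big[\eps^{-1}D_k^C(P_\eps)+\eps^{d/2}N_\eps\big]\ge(\psi(A)-5\eta)|C|.
\]
\end{lem}
\begin{proof}
Write $h:=H_k(A)$. We fix the parameters in the following order. Take $r_0$ with $\sqrt{\det A}\,d^{d/2}r_0^{-d}\le\eta$. Take an integer $p\ge1$ with $54a_d\psi(A)/(\gamma p)\le\eta$, where $a_d$ and $\gamma$ come from Lemma \ref{lem:good}. Put $r_i:=2^ir_0$ for $1\le i\le p$, and take $L\ge r_p$ with $c(A,r_i)/L\le\eta$ for all $i$. Finally take $\delta$ so small that $\tau\le\gamma r^2$ and $6\tau h\le\eta$ for all $r\le r_p$, and that $|\vartheta-1|\psi(A)\le\eta$.

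By \eqref{eq:rescale} we may assume that $\int_{\tilde C}\cE_A(\tilde f,\tilde g)\le\psi(A)|\tilde C|$. Pointwise,
\[
\sum_{i=1}^pr_i^2h\,\mathbf 1\{\cE_A>\gamma r_i^2h\}\le2\cE_A/\gamma.
\]
Hence for some $r\in\{r_1,\dots,r_p\}$, possibly depending on $\eps$,
\[
r^2h\,|\{y\in\tilde C:\cE_A(\tilde f,\tilde g)(y)>\gamma r^2h\}|\le\frac{2\psi(A)}{\gamma p}|\tilde C|.
\]
Apply Lemma \ref{lem:good} with $Z$ equal to the union of this set and the complement of $\tilde C$. Together with \eqref{eq:nbhd} it gives
\begin{equation}\label{eq:bad}
27r^2h\,|\{y\in\tilde C:y\text{ is not $r$-good}\}|\le(\eta+o(1))|\tilde C|.
\end{equation}

We define an $r$-bounded configuration $X$. For each vertex of $P_\eps$ that lies in $\Omega$ and on the graph of $g$, take its rescaled projection $v$ with weight $w=\tilde f(v)-\tilde g(v)$, provided that $|w|\le r^2$. Add the points of the lattice $(r/\sqrt d)\mathbb Z^d$ with weight $-r^2$. (If a site occurs twice, keep the larger weight.)

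Let $y\in\tilde C$ be $r$-good. For small $\eps$, all vertices on the graph of $\tilde g$ over $B(y,30r)$ have been included in $X$. For lattice sites $v$ in this ball the points $(v,\tilde f(v)+r^2)$ lie on or above the graph of $\tilde g$, so adding them does not change the lower hull. Lemma \ref{lem:locality}(iii) therefore yields
\[
\cE_A(\tilde f,\tilde g)(y)\ge\cE_A(X)(y)-6\tau h.
\]
At all other points $\cE_A(X)\le27r^2h$.

Now sum the inequality of Lemma \ref{lem:period} over the cubes of a grid of side length $L$ that meet $\tilde C$. By \eqref{eq:nbhd} their total volume is $(1+o(1))|\tilde C|$, and they contain at most $N_\eps+(1+o(1))d^{d/2}r^{-d}|\tilde C|$ sites. Using \eqref{eq:bad} we arrive at
\[
\int_{\tilde C}\cE_A(\tilde f,\tilde g)+\sqrt{\det A}\,N_\eps\ge(\psi(A)-4\eta-o(1))|\tilde C|.
\]
The claim follows from \eqref{eq:rescale}.
\end{proof}

Consider a sequence $\eps\to0$ and polytopes $P_\eps$ for which the bracket in \eqref{eq:Lagrange} stays bounded. Then $P_\eps\to K$. Apply Lemma \ref{lem:lower} to the pieces from Lemma \ref{lem:cover}, with disjoint neighbourhoods $\Omega$ and disjoint sets $\cT(C,\theta)$. Summing, using \eqref{eq:freeze} and letting $\eta\to0$ gives the lower bound in \eqref{eq:Lagrange}.

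\subsection{The construction of the approximating polytope}

Assume that $B(0,r_K)\subset K$ with $r_K>0$. For each $A$ choose a periodic configuration $X_A$ for which the bracket in \eqref{eq:psi} is at most $\psi(A)+\eta$. Choose $r=r(A)\ge\|A\|^{1/2}$ such that $X_A$ is $r$-bounded. Then choose $\delta(A)$ such that \eqref{eq:freeze} holds and
\[
\tau\le r^2,\qquad6\tau H_k(A)\le\eta,\qquad|\vartheta-1|(\psi(A)+2)\le\eta.
\]
Lemma \ref{lem:cover} gives pieces $C_i$, with matrices $A_i$, such that the union $W$ of their graphs satisfies $\omega(\partial K\setminus W)\le\eta^{1+d/2}$. Let $P_\eps$ be the convex hull of the following points:
\begin{itemize}
\item[(a)] for each $i$, the points with rescaled coordinates $(v,\tilde f(v)-w)$, where $(v,w)\in X_{A_i}$ and $v\in\tilde C_i+B(0,40r(A_i))$;
\item[(b)] the points of the set $Y_{\eta\eps}$ from Lemma \ref{lem:degenerate}.
\end{itemize}
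By \eqref{eq:nbhd} there are at most $(\rho(X_{A_i})+o(1))|\tilde C_i|$ points of type (a) for the $i$th piece. There are at most $(a_d\eta+o(1))\eps^{-d/2}$ points of type (b).

\medskip\noindent\emph{Step 1: distance from $K$.} Fix a piece $C=C_i$, with $A=A_i$ and $r=r(A)$. We claim that for small $\eps$,
\begin{equation}\label{eq:close}
-r^2\le\tilde g-\tilde f\le8r^2\qquad\text{on }\tilde C+B(0,30r).
\end{equation}
The upper bound is Lemma \ref{lem:locality}(i). For the lower bound take a supporting affine function $\ell$ of $f$ at a point of this set. The graph of $\ell-r^2\eps$ lies below $K$ and below the points of type (a) of this piece. It also lies below the points belonging to the other pieces, because the tangent hyperplanes at $\hat C$ keep a positive distance from the other graphs. This proves \eqref{eq:close}.

As $r\ge\|A\|^{1/2}$, the estimate \eqref{eq:close} applies to all points of $\partial K$ within distance $\sqrt{\eta\eps}$ of $\hat C$. Together with Lemma \ref{lem:degenerate} this shows that $|h_{P_\eps}-h_K|=O(\eps)$ on the unit sphere. In particular, $P_\eps\to K$.

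\medskip\noindent\emph{Step 2: flats belonging to a piece.} By \eqref{eq:close}, points of $P_\eps$ over $\tilde C+B(0,30r)$ that are outside a fixed small neighbourhood of $\hat C$ lie strictly above the graph of $g$. They may be ignored in forming the lower hull. A point of type (b) inside this neighbourhood is at distance at least $\sqrt{\eta\eps}$ from $\hat C$. Its rescaled projection is therefore the centre of a ball of fixed radius that misses $\tilde C$. By Fubini's theorem and \eqref{eq:nbhd}, the set of $y\in\tilde C$ with such a point over $B(y,30r)$ has measure $o(|\tilde C|)$.

On this exceptional set $\cE_A(\tilde f,\tilde g)\le27r^2H_k(A)$. On the rest of $\tilde C$, Lemma \ref{lem:locality}(iii) gives $\cE_A(\tilde f,\tilde g)\le\cE_A(X_A)+\eta$. Let $N_i$ be the number of points of type (a) of this piece. Periodicity, \eqref{eq:nbhd} and \eqref{eq:rescale} yield
\begin{equation}\label{eq:upperpiece}
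\eps^{-1}D_k^{C_i}(P_\eps)+\eps^{d/2}N_i\le(\psi(A_i)+3\eta+o(1))|C_i|.
\end{equation}

\medskip\noindent\emph{Step 3: the other flats.} Put $K^-:=(1-\eta\eps/r_K)K$. The flats that meet $K$ but not $K^-$ have measure at most $n\Phi_k(K)\eta\eps/r_K$. Any other flat $\Gamma$ contributing to \eqref{eq:Crofton} misses $K\cap P_\eps$ and contains a point $p$ of $P_\eps\setminus K$ or of $K^-\setminus P_\eps$.

In the first case there is a unit vector $u$ with $h_K(u)<\langle p,u\rangle\le h_{P_\eps}(u)$, and $h_{P_\eps}(u)$ is attained at a point of type (a). In the second case there is $u$ with $h_{P_\eps}(u)<\langle p,u\rangle\le h_K(u)-\eta\eps$, so $u$ is a normal at a point within distance $\sqrt{\eta\eps}$ of $W$. In both cases, every limit point of $(p,u)$ as $\eps\to0$ consists of a normal $u$ at a point of $W$ and a point $p\in K$ with $\langle p,u\rangle=h_K(u)$. Hence $p\in W$ in the limit. Since $\Gamma$ misses $(1-O(\eps))K$, it is $o(1)$-close to a flat tangent to $K$ at a point of some $\hat C_i$.

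Use the coordinates of this piece. The parameters $(F,z,s)$ of the flats tangent at $\hat C_i$ form a compact set $\Theta_i$. If $\Gamma\notin\cT(C_i,\theta)$, its parameters lie in an $o(1)$-neighbourhood of $\Theta_i$ but not in $\Theta_i$, hence in a set of measure $o(1)$. As $\Gamma$ meets $(1+O(\eps))K$ and misses $(1-O(\eps))K$, its remaining coordinate $b$ is confined to a set of length $O(\eps)$. So these flats have measure $o(\eps)$.

\medskip
Adding this to \eqref{eq:upperpiece} and using \eqref{eq:freeze}, we obtain
\[
\limsup_{\eps\to0}\Lambda(\eps)\le\int_{\partial_+K}\psi(A_x)\,\cHn(\dint x)+c(K)\eta,
\]
with $c(K)$ independent of $\eta$. This proves \eqref{eq:Lagrange}.

\subsection{Completion of the proof of Theorem \ref{thm:general}(i)}

By \eqref{eq:psi}, the limit in \eqref{eq:Lagrange} is $c_*\mathcal I$, where $\mathcal I$ is the integral in Theorem \ref{thm:general}(i). Suppose that $P_N\in\cP_N$ and $N^{2/d}D_k(K,P_N)\to\alpha<\infty$ along a subsequence. Taking $\eps=s^{-2}N^{-2/d}$ gives $\alpha s^2+s^{-d}\ge c_*\mathcal I$ for all $s>0$. Hence $\alpha\ge\mathcal I^{(d+2)/d}$.

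Conversely, let $P_\eps$ attain $\Lambda(\eps)$ up to $o(1)$. Let $(\alpha,\beta)$ be a limit point of the pairs $(\eps^{-1}D_k(K,P_\eps),\eps^{d/2}f_0(P_\eps))$. Applying \eqref{eq:Lagrange} with $s^{-2}\eps$ in place of $\eps$ gives
\[
\alpha+\beta=c_*\mathcal I\le\alpha s^2+\beta s^{-d}\qquad\text{for all }s>0.
\]
Thus $2\alpha=d\beta$. So the limit point is unique, and it satisfies $\alpha\beta^{2/d}=\mathcal I^{(d+2)/d}$. For $\beta'>\beta$ and $\eps=(\beta'/N)^{2/d}$ we have $P_\eps\in\cP_N$ for large $N$, and $N^{2/d}D_k(K,P_\eps)\to\alpha\beta'^{2/d}$. Let $\beta'\to\beta$.

The inscribed case has the same proof. Polytopes contained in $K$ produce non-positive weights, all auxiliary sites have negative weights, and non-positive weights produce points of $K$ once $\eps$ is small.\hfill$\Box$

\section{Proof of the estimates}\label{sec:estimates}

We need one fact about a uniform random point $\lambda$ of the simplex $\{\lambda\in\RR_+^p:\sum_i\lambda_i=1\}$. Its coordinates are independent exponential variables divided by their sum. This representation and the central limit theorem give
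\begin{equation}\label{eq:Greenwood}
\EE|\lambda|^2=\frac2{p+1},\qquad\operatorname{Var}|\lambda|^2\le\frac4{p^3},\qquad p^{3/2}\big(|\lambda|^2-\EE|\lambda|^2\big)\Rightarrow\mathcal N(0,4).
\end{equation}

\subsection{The probabilistic construction}

We prove Theorem \ref{thm:general}(ii) by truncating the process that underlies the Gaussian--Delaunay tessellation of \cite{GKT}. Let $\Pi$ be a Poisson process on $\RR^d\times\RR$ with intensity $(2\pi)^{-d/2}e^{-w}\,\dint v\,\dint w$, and lift its points to $(v,q(v)-w)$. The expected number of lifted points below an affine function $\ell(v)=b+\langle c,v\rangle$ is $M=e^{b+q(c)}$, and
\begin{equation}\label{eq:ell}
\ell(v)=q(v)-q(v-c)+\log M.
\end{equation}

Consider sets of $n$ lifted points whose sites $v_0,\dots,v_d$ contain $0$ in their convex hull and which span an affine function $\ell$ with no lifted point below it. Almost surely there is at most one such set. In the Mecke formula \cite{SW}, replace the $n$ heights by $(b,c)$ and put $v_i=c+Z_i$. Then replace $b$ by $M$, and $c$ by the barycentric coordinates $\lambda$ with $c=-\sum_i\lambda_iZ_i$. The substitutions for the heights and for $c$ each have Jacobian $|\det(1,Z_i)_{i=0}^d|$. The intensity measure of such sets becomes
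\[
\frac{M^de^{-M}}{d!}\,\dint M\ \otimes\ d!\,\dint\lambda\ \otimes\ \frac{\det(1,Z_i)^2}{n!}\prod_{i=0}^d\frac{e^{-q(Z_i)}}{(2\pi)^{d/2}}\,\dint Z_i .
\]
Each factor is a probability measure. So the set exists almost surely, and this is its law. Each $Z_i$ has density $(1+|z|^2)/n$ with respect to the standard Gaussian measure. The weights of the $n$ sites are $q(Z_i)-\log M$. Put $U:=-\ell(0)=q(c)-\log M$.

\begin{lem}\label{lem:U}
We have $\EE U=c_1-\sum_{i=1}^n1/i$ with $c_1$ independent of $n$, and $\EE|U-\EE U|\sim2\sqrt{2/(\pi n)}$ as $n\to\infty$.
\end{lem}
\begin{proof}
Let $\xi^2:=|\lambda|^2-1/n$. Transform $(Z_0,\dots,Z_d)$ by an orthogonal matrix whose first two rows are proportional to $(1,\dots,1)$ and to $\lambda-(1,\dots,1)/n$. The determinant then involves only the last $d$ of the new vectors. It follows that $-c$ is distributed as $Z'/\sqrt n+\xi Z''$. Here $\xi,Z',Z''$ are independent, $Z'$ is standard Gaussian, and $Z''$ is rotation invariant with $|Z''|^2\sim\chi^2_{d+2}$.

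By \eqref{eq:Greenwood}, $\EE|c|^2=2d/n$. Also $\EE\log M=\sum_{i=1}^d1/i$ minus Euler's constant, which gives the formula for $\EE U$. After centring and multiplication by $\sqrt n$, the variables
\[
|Z'|^2/n,\qquad n\xi^2,\qquad|Z''|^2/n,\qquad2\langle Z',Z''\rangle/n,\qquad\log M
\]
converge to independent normal variables with variances $2,4,2,4,1$. Hence $\sqrt n(U-\EE U)$ converges to a centred normal variable of variance $(2+4+2+4)/4+1=4$. Its second moments are bounded, so the first absolute moments converge.
\end{proof}

Fix $F$. The points $(\pi_{F^\perp}v,\,w-q(\pi_Fv))$ form a Poisson process of the same kind in dimension $d-k$. Let $\ell_F,M_F,U_F$ be the corresponding objects, with $\ell_F$ extended to be constant along $F$. Then $\ell_F$ lies below all lifted points of $\Pi$, so $U_F\ge U$. The formula for $\EE U$ also holds in dimension zero, where $U$ is the largest weight. Therefore
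\[
\EE(U_F-U)=\sum_{i=n-k+1}^n\frac1i\le\log\frac n{n-k}.
\]

Fix $\zeta\in(0,1)$. Keep the points of $\Pi$ with $(1-\zeta)d/2\le w\le d$, and add a uniformly shifted copy of $5\mathbb Z^d$ with weight $-d$. Then subtract $\EE U$ from all weights. The resulting configuration $X$ is stationary and $r$-bounded with $r^2=O(d)$. Since $25>2\pi e$, its intensity satisfies
\[
\rho^{2/d}\le(1+o(1))\frac{e^\zeta}{2\pi e}.
\]
Outside an event whose probability is exponentially small in $d$, uniformly in $k$ and $F$, we have
\[
1\le M\le e^{\zeta d/4},\qquad M_F\le e^d,\qquad(1-\zeta/2)d\le|Z_i|^2\le2d\quad\text{for all }i.
\]
Then the $n$ points spanning $\ell$ have been kept, and by \eqref{eq:ell} the lifted lattice points lie above $\ell$ and $\ell_F$. Consequently $-g_X(0)=U-\EE U$ and $T_F(q,g_X)(0)\le U_F-\EE U$. On the exceptional event $E_F\le27r^2$. Now \eqref{eq:Ebounds} gives
\[
\EE[E_F(q,g_X)(0)]\le\EE|U-\EE U|+\log\frac n{n-k}+o(n^{-1}).
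\]
Apply Lemmas \ref{lem:period} and \ref{lem:U}, and let $\zeta\to0$. Together with \eqref{eq:rotation} this proves Theorem \ref{thm:general}(ii).\hfill$\Box$

\subsection{A lower bound for $\sigma_k$}

Since $J_A$ has integral $H_k(A)$, for Theorem \ref{thm:general}(iii) it suffices to bound $\rho(X)^{2/d}\mean E_F(q,g_X)$ from below, for every periodic $X$ and every $F$.

First fix $d$. If the mean of $E_F$ is at most $\gamma/(2a_d)$, then by Markov's inequality and Lemma \ref{lem:good} at least half of all points are $1$-good. By Lemma \ref{lem:locality}(ii) each of them is within distance $12$ of a site, so $\rho(X)\ge1/(2|B(0,12)|)$. By scaling, this proves the first assertion of (iii).

Now let $k\le\sqrt n$ and $n\to\infty$. Put $m:=d-k$, $g:=g_X$ and $T:=T_F(q,g)$. We may assume that $\rho(X)=1$ and $\mean E_F\le1$. By \eqref{eq:Ebounds} it suffices to show that
\begin{equation}\label{eq:goal}
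\mean|T|\ge(c_0-o(1))n^{-1/2}.
\end{equation}
For $y=(s,z)\in F\times F^\perp$ we have
\begin{equation}\label{eq:T}
T(s,z)=q(z)-q(s)+\max_{x'\in F}\big[\langle s,x'\rangle-g(x',z)\big].
\end{equation}
For almost every $y$ the maximum is attained at a unique point $x(y)=(x',z)$, and $x(y)-y=\nabla_sT(y)$.

The function $g$ is piecewise affine on a periodic subdivision of $\RR^d$ into polytopes whose vertices are sites. Each face $G$ has a dual face $G^*$, the subdifferential of $g$ on the relative interior of $G$. It is orthogonal to $G$ and has complementary dimension. A point $x$ of the relative interior of $G$ is a maximizer for $y$ exactly when $z=\pi_{F^\perp}x$ and $s\in\pi_FG^*$. Hence the sets $\pi_FG^*\times\pi_{F^\perp}G$ tile $\RR^d$ periodically, and only faces of dimension $m$ give tiles of positive volume. For such a face the direction space of $G$ is the graph of a linear map $B_G:F^\perp\to F$. Let $G(y)$ be the face whose tile contains $y$, and put
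\[
\varrho(y):=\min\{|\pi_{F^\perp}(v-y)|:v\text{ is a vertex of }G(y)\}.
\]

\begin{lem}\label{lem:rho}
We have $\mean\varrho^2\ge(1-o(1))\,m/(2\pi e)$.
\end{lem}
\begin{proof}
Let $[G^*,F]$ be the factor by which $\pi_F$ multiplies the $k$-volume of $G^*$. The tile of $G$ has volume $|G|\,|G^*|\,[G^*,F]^2$. The sum of these volumes over a period equals the volume of a period cell, and this holds for every $k$-dimensional subspace in place of $F$.

Fix orthonormal bases of $F$ and $F^\perp$. Let $F_{il}$ arise from $F$ by replacing its $i$th basis vector with the $l$th basis vector of $F^\perp$. The direction space of $G^*$ is the graph of $-B_G^T$, so $[G^*,F_{il}]=|(B_G)_{il}|\,[G^*,F]$. The volume identity for $F_{il}$ therefore shows that $(B_{G(y)})_{il}^2$ has mean at most $1$. Thus $\mean\|B_{G(y)}\|^2\le d^2$.

Next, $T+q$ is convex along $F$ by \eqref{eq:T}. For a unit vector $e\in F$ this gives
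\[
|\partial_eT(y)|\le|T(y+e)|+|T(y-e)|+|T(y)|+\tfrac12,
\]
whence $\mean|x(y)-y|\le4d$. By Markov's inequality, $\|B_{G(y)}\|\le d^{3/2}$ and $|x(y)-y|\le4d^2$ outside a set of density at most $2/d$.

Fix $\zeta\in(0,1)$ and let $\varrho_0^2:=(1-\zeta)m/(2\pi e)$. Let $y$ lie outside the exceptional set and suppose that $\varrho(y)\le\varrho_0$. The vertex $v$ attaining $\varrho(y)$ satisfies
\[
|\pi_F(v-y)|\le|x(y)-y|+\|B_{G(y)}\|\varrho_0\le5d^2.
\]
An $m$-dimensional ball of radius $\varrho_0$ has volume at most $(1-\zeta)^{m/2}$, and $\rho(X)=1$. So the density of $\{\varrho\le\varrho_0\}$ is at most $2/d+(10d^2)^k(1-\zeta)^{m/2}$, which tends to zero. Let $\zeta\to0$.
\end{proof}

Triangulate each $m$-dimensional face periodically, without new vertices. Fix a face $G$ with a tile of positive volume, a point $s\in\pi_FG^*$ and a simplex of $G$. Let $z_0,\dots,z_m$ be the projections of its vertices to $F^\perp$, and write $z=\sum_i\lambda_iz_i$. By \eqref{eq:T}, $T(s,z)-q(z)$ is affine on the projected simplex. Hence
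\[
T(s,z)=(\text{an affine function of }\lambda)-\tfrac12R(\lambda),
\]
where
\[
R(\lambda):=\sum_{i<l}\lambda_i\lambda_l|z_i-z_l|^2=\sum_i\lambda_i|z_i-z|^2\ge\varrho(s,z)^2.
\]
Let $\lambda$ be uniformly distributed, and average over all permutations of its coordinates. The affine function becomes constant, and $R$ becomes $\beta(1-|\lambda|^2)$ with a constant $\beta\ge\EE R\ge\EE\varrho^2$. By the triangle inequality and \eqref{eq:Greenwood},
\[
\EE|T|\ge\frac\beta2\min_{t\in\RR}\EE\big||\lambda|^2-t\big|\ge(1-o(1))\sqrt{\frac2\pi}\,m^{-3/2}\,\EE\varrho^2.
\]
Integrating over $s$, summing over the simplices of a period and applying Lemma \ref{lem:rho} gives \eqref{eq:goal}. This proves Theorem \ref{thm:general}(iii).\hfill$\Box$

\subsection{Completion of the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sharp}}

If $K$ and $P$ have disjoint interiors, then $\Delta_s(K,P)$ and $D_1(K,P)$ are bounded below by a positive constant depending only on $K$. Such polytopes play no role for large $N$, and for all others $\Delta_s=(n-1)D_1$. So Theorem \ref{thm:main} is the case $k=1$ of Theorem \ref{thm:general}, with $\sigma:=(n-1)\sigma_1$; note that $\log\frac n{n-1}=o(n^{-1/2})$.

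Let the centroid of $K$ be the origin. H\"older's inequality and \eqref{eq:Minkowski} give
\begin{align*}
\Big(\int_{\partial K}H_k^{\frac d{d+2}}\kappa^{\frac1{d+2}}\,\dint\cHn\Big)^{\frac{d+2}d}
&\le\as_n(K)^{\frac2d}\int_{\partial K}\langle x,\nu\rangle H_k\,\dint\cHn\\
&\le(n-k)\as_n(K)^{\frac2d}\,\Phi_k(K),
\end{align*}
with equality for balls. By the Cauchy--Schwarz and Blaschke--Santal\'o inequalities (compare \cite{WY}),
\[
\as_n(K)^2\le n^2\vol(K)\vol(K^\circ)\le\cHn(\partial\BBn)^2,
\]
and equality forces $K$ to be an ellipsoid. Moreover, $\cHn(\partial\BBn)^{2/d}\sim2\pi e/n$. Combined with Theorem \ref{thm:general}, these facts yield \eqref{eq:relative} and, for $k=1$, all the inequalities in Corollary \ref{cor:sharp}.

If $\cL(K)/\cHn(\partial K)$ is maximal, then $K$ is an ellipsoid, so $\kappa$ is proportional to $\langle x,\nu\rangle^{n+1}$. Equality in H\"older's inequality then forces $H$ to be constant, and $K$ is a ball. Finally, adding a point just beyond a facet raises the number of vertices by one and changes $\Delta_s$ arbitrarily little. Hence the approximating polytopes can be taken to have exactly $N$ vertices.\hfill$\Box$

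\end{document}
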